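\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
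\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\adj}{adj}

\title[Branching multiplicities in positive characteristic]{Branching multiplicities for general linear Lie algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the branching law from $\gl_{n+1}$ to $\gl_n$ in characteristic $p$ for all simple modules of maximal dimension, with no condition on $p$ or on the $p$-character. Each multiplicity is computed by coinvariants in exterior powers of nilpotent $\kk[t]$-modules, whose Jordan types we read off from the central characters. In particular, the multiplicity one theorem fails for modular Lie algebras: the largest multiplicity among these modules is exactly $2^{n-\lceil n/p\rceil}$.

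To prove this, we deform the multiplicity space to a reflexive module of rank one and find its divisor by restricting to the mirabolic subalgebra. We also show that multiplicity one does hold for restricted modules, and deduce that branching for rational $GL_{n+1}$-modules is decided one $p$-adic digit at a time.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Branching and multiplicity one}
An irreducible finite-dimensional representation of $GL_{n+1}(\mathbb{C})$ restricts to $GL_n(\mathbb{C})$ without multiplicities. This fact, on which Gelfand--Tsetlin theory rests, persists well beyond the semisimple setting. Over a local field of characteristic zero, Aizenbud--Gourevitch--Rallis--Schiffmann \cite{AGRS} and Sun--Zhu \cite{SZ} proved that $\dim\Hom_{GL_n}(\pi,\pi')\le 1$ for irreducible admissible $\pi$ and $\pi'$. If both are generic, Rankin--Selberg integrals \cite{JPSS} show that the dimension is exactly one.

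We study the same problem for the Lie algebras $\fg=\gl_{n+1}\supset\fh=\gl_n$ over an algebraically closed field $\kk$ of characteristic $p>0$. Earlier work lies at two extremes. For rational modules, where the $p$-character is zero, Kleshchev \cite{Kl} found the socle of the first level of the restriction. There are further results in \cite{BKS,BK,Sh}, but the whole socle is not known. At the other extreme, De Concini--Procesi--Reshetikhin--Rosso \cite{DPRR} studied branching at a generic point of the center, for algebras which are finite over their centers. De Concini and Maffei \cite{DM} proved that a sufficiently generic simple module over quantum $GL_{n+1}$ at a root of unity restricts to a multiplicity free direct sum. See also \cite{CHZ} for generic Gelfand--Tsetlin bases in that setting. These generic results concern semisimple restrictions.

A simple $\gl_m$-module has dimension at most $p^{\binom m2}$, and we call it {\bf large} if equality holds. The large modules include the Steinberg module and every simple module with a regular $p$-character, nilpotent or not. They are the natural counterpart of generic representations, and their restrictions are often far from semisimple. The two theorems over local fields thus have the following analogues.

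\begin{Question}\label{qu:main}
Let $L$ be a simple $\fg$-module and $N$ a simple $\fh$-module.
\begin{enumerate}
\item Is $\dim\Hom_\fh(L,N)\le 1$?
\item What is this dimension when $L$ and $N$ are large?
\end{enumerate}
\end{Question}

To our knowledge, neither part has been answered before. We answer (2) completely, and as a result find that the answer to (1) is no for every $p$ and every $n\ge2$.

\subsection{The branching law for large modules}\label{sec:intro-law}
Let $E_{ij}$ be the standard generators of $U(\gl_m)$. The center contains the entries $\xi_{ij}=E_{ij}^p-\delta_{ij}E_{ij}$ of a matrix $\xi$. It also contains the coefficients of the Capelli polynomial $C(u)$, which we normalize to act by $\prod_i(u-\kappa_i+i-1)$ on a highest weight vector of weight $\kappa$. On a simple module $L$, these act by a matrix $\chi$, the {\bf $p$-character}, and a polynomial $c_L(u)$. The map $\wp(x)=x^p-x$ carries the roots of $c_L$ to the eigenvalues of $\chi$.

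Let $L$ and $N$ be large modules over $\fg$ and $\fh$, and write the $p$-character of $L$ in block form
\[
\chi=\begin{pmatrix}\chi'&v\\ w&c\end{pmatrix}.
\]
We always assume that $N$ has $p$-character $\chi'$, since otherwise there are no homomorphisms between $L$ and $N$. We attach the following data to each $\zeta\in\kk$.
\begin{itemize}
\item The integer $a_\zeta$ is the dimension of the generalized $\zeta$-eigenspace of $\chi'$ on $\kk^n/\kk[\chi']v$. The integer $b_\zeta$ is defined in the same way using row vectors modulo $w\,\kk[\chi']$.
\item Let $\lambda_x$ and $\mu_x$ be the multiplicities of $x$ as a root of $c_L$ and of $c_N$. Choose $x_\zeta$ with $\wp(x_\zeta)=\zeta$. The {\bf necklace} at $\zeta$ is the cyclic sequence of length $2p$
\[
(\mu_{x_\zeta+1},\ \lambda_{x_\zeta+1},\ \mu_{x_\zeta+2},\ \lambda_{x_\zeta+2},\ \dots,\ \mu_{x_\zeta+p},\ \lambda_{x_\zeta+p}).
\]
\end{itemize}

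\begin{Definition}\label{def:critical}
We call $\zeta$ {\bf critical} if $a_\zeta,b_\zeta>0$ and each of $c_L$, $c_N$ has at least two distinct roots in $\wp^{-1}(\zeta)$. In this case, for $0\le j<p$, let $s_j$ be the least sum of $j$ pairwise non-adjacent terms of the necklace, and let $s_p=a_\zeta+b_\zeta$. We put
\[
I_\zeta=\bigoplus_{j=1}^p\kk[t]/(t^{d_j}),\qquad d_j=s_j-s_{j-1}.
\]
\end{Definition}

We will see that $0\le d_1\le\dots\le d_p$. For a finite-dimensional nilpotent $\kk[t]$-module $I$, let $W_b(I)$ be the largest quotient of $\Lambda^b_\kk I$ on which all the operators $\Lambda^b(1-zt)$, $z\in\kk$, act trivially.

\begin{Theorem}[Section \ref{sec:proof-main}]\label{th:main}
For all large $L$ and $N$ as above,
\[
\dim\Hom_\fh(L,N)=\dim\Hom_\fh(N,L)=\prod_{\zeta\ \mathrm{critical}}\dim W_{b_\zeta}(I_\zeta).
\]
\end{Theorem}

If $\chi'$ has distinct eigenvalues, then no $\zeta$ is critical and we obtain the Lie algebra version of the result of \cite{DM}. The general picture is quite different.

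\begin{Theorem}[Section \ref{sec:evaluate}]\label{th:bounds}
Let $m(L,N)$ be the number in Theorem \ref{th:main}.
\begin{enumerate}
\item We have $1\le m(L,N)\le 2^{n-\lceil n/p\rceil}$. The upper bound is attained for every $n$ and $p$.
\item We have $m(L,N)>1$ if and only if there is $\zeta$ with $a_\zeta,b_\zeta>0$ whose necklace has four non-zero terms lying in the cyclic order $\mu,\lambda,\mu,\lambda$.
\item If $p\ge n$ and $0<b<n$, then $m(L,N)=\binom nb$ for some $L$ and $N$ with regular nilpotent $p$-characters.
\end{enumerate}
\end{Theorem}

\subsection{Restricted modules}
The failure of multiplicity one requires a non-zero $p$-character. This has a consequence for algebraic groups. For dominant weights $\kappa$ of $GL_{n+1}$ and $\kappa'$ of $GL_n$, consider the vector of gaps
\[
(\kappa_1-\kappa'_1,\ \kappa'_1-\kappa_2,\ \kappa_2-\kappa_2',\ \dots,\ \kappa'_n-\kappa_{n+1})\in\mathbb{Z}^{2n}.
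\]
It determines the pair up to a simultaneous twist by a power of the determinant. Let $\cS$ be the set of gap vectors of pairs whose simple modules satisfy $\Hom_{GL_n}(L(\kappa),L(\kappa'))\ne0$. Let $\cS_1\subset\cS$ be the finite subset where $\kappa$ and $\kappa'$ are both $p$-restricted.

\begin{Theorem}[Section \ref{sec:restricted}]\label{th:restricted}\hfill
\begin{enumerate}
\item If $L$ and $N$ are any simple modules with $p$-character zero, then $\dim\Hom_\fh(L,N)\le1$.
\item A vector lies in $\cS$ if and only if its entries are non-negative and each of its vectors of base $p$ digits lies in $\cS_1$.
\end{enumerate}
\end{Theorem}

Part (2) reduces the socle problem of \cite{Kl,BKS} to restricted weights. It complements the result of Brundan and Kleshchev \cite{BK} that the socle is restricted when $\kappa$ is. We do not determine $\cS_1$, and we do not know whether the upper bound of Theorem \ref{th:bounds}(1) holds for all simple modules.

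\subsection{Outline of the proof}
We deform $L$ and $N$ over the completed centers. The multiplicity then becomes the minimal number of generators of a reflexive module $\cM$ of rank one over a normal local ring. After inverting one central element $\Delta$, the restriction of the deformed $L$ to the mirabolic subalgebra no longer depends on $c_L$. This lets us compare $L$ with a module for which $\cM$ is free. We find the order of vanishing of the comparison map along $\Delta=0$ on each eigenspace of the center of $U(\fh)$, and this gives the divisor of $\cM$. Finally, we build an exterior power with the same divisor.

The independence of $c_L$ is an analogue of the Kirillov model \cite{GK}. The device of inverting one operator and then comparing Gelfand--Tsetlin eigenspaces is used for Coulomb branch algebras in \cite{KWWY}. The action of symmetric polynomials on exterior powers is familiar from Schubert calculus; see \cite{LT}.

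\section{Large modules and their deformations}

\subsection{The center}
Let $U=U(\gl_m)$, with center $Z$, and let $Z_p=\kk[\xi_{ij}]$. We need the following known results.

\begin{Theorem}\label{th:center}\hfill
\begin{enumerate}
\item The ring $Z$ is free of rank $p^m$ over $Z_p$. It is generated over $Z_p$ by the coefficients of $C(u)$, subject only to
\[
\prod_{r\in\Fp}C(u+r)=\det(\wp(u)-\xi).
\]
\item A simple module is large if and only if $U$ is Azumaya at its central character, if and only if $Z$ is smooth there.
\end{enumerate}
\end{Theorem}

Part (1) is Veldkamp's theorem \cite{Ve,MR}. See \cite{Ta} for a treatment under the standard hypotheses of \cite{Ja}, which $GL_m$ satisfies for all $p$. Part (2) is due to Brown and Goodearl \cite[\S3]{BG}. Their criterion requires $U$ to be Azumaya in codimension one. This holds because simple modules with regular $p$-character are large, a fact which also follows from Lemma \ref{lem:mirabolic} below.

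\subsection{Completions and splitting algebras}
For a monic polynomial $F$ over a commutative ring $S$, we write $S[F=F_1\cdots F_k]$ for the universal $S$-algebra over which $F$ is a product of monic polynomials of prescribed degrees. It is free over $S$, with rank the multinomial coefficient. It is \'etale over $S$ if the discriminant of $F$ is invertible.

Let $L$ be a simple $U$-module with $p$-character $\chi$ and $c_L=\prod_x(u-x)^{\lambda_x}$. Let $\cO$ and $A$ be the completions of $Z_p$ and $Z$ at its central character. Hensel's lemma gives factorizations into monic polynomials
\[
\det(t-\xi)=\prod_\zeta F^\zeta\in\cO[t],\qquad C(u)=\prod_xC_x(u)\in A[u],
\]
where $F^\zeta$ reduces to a power of $t-\zeta$ and $C_x$ reduces to $(u-x)^{\lambda_x}$. Define a monic $F_x\in A[t]$ of degree $\lambda_x$ by
\begin{equation}\label{eq:Fx}
F_x(\wp(u))=\prod_{r\in\Fp}C_x(u+r).
\end{equation}

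\begin{Lemma}\label{lem:large}
We have $A=\bigotimes_\zeta\cO\big[F^\zeta=\prod_{\wp(x)=\zeta}F_x\big]$, the tensor product being over $\cO$. The module $L$ is large if and only if, for each eigenvalue $\zeta$ of $\chi$, either $\chi$ has a single Jordan block for $\zeta$, or $c_L$ has a single distinct root in $\wp^{-1}(\zeta)$.
\end{Lemma}

\begin{proof}
Let $S$ be a complete local $\kk$-algebra with residue field $\kk$, and let $\wp(x)=\zeta$. Since $\wp$ is \'etale, the substitution $t=\wp(u)$ identifies $S[[t-\zeta]]$ with $S[[u-x]]$. By Weierstrass preparation, each monic lift of $(u-x)^{\lambda_x}$ generates the same ideal as a unique monic lift of $(t-\zeta)^{\lambda_x}$, and conversely. This bijection is $C_x\mapsto F_x$, because the factors with $r\ne0$ in \eqref{eq:Fx} are units. The first claim now follows from Theorem \ref{th:center}(1).

Thus $A$ is cut out by the $m$ equations $\det(t-\xi)=\prod_xF_x$, and it is regular exactly when their Jacobian has rank $m$. Put $\bar f=\det(t-\chi)$ and identify the polynomials of degree less than $m$ with $\kk[t]/(\bar f)$. The image of the Jacobian is the ideal generated by the entries of $\adj(t-\chi)$ and the polynomials $\bar f/(t-\wp(x))^{\lambda_x}$. The stated condition says that these have no common zero among the roots of $\bar f$. Now apply Theorem \ref{th:center}(2).
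\end{proof}

\subsection{The multiplicity module}
From now until Section \ref{sec:restricted}, $L$ and $N$ are large, as in Section \ref{sec:intro-law}. We use the notation above for $\fg$ and $L$, and write $U',Z',Z'_p,C'$ for the objects attached to $\fh$. We denote the blocks of $\xi$ by $\xi',v,w,c$, and put $f=\det(t-\xi)$ and $g=\det(t-\xi')$. Then
\begin{equation}\label{eq:fg}
f=(t-c)g-w\adj(t-\xi')v.
\end{equation}

By Theorem \ref{th:center}(2), the ring $A$ is regular and $A\otimes_ZU=\End_A(\cL)$ for a free $A$-module $\cL$ with $\cL\otimes_A\kk=L$. The ring $\cO\otimes_{Z'_p}Z'$ is a product of local rings. Let $B$ be the factor corresponding to $N$. It is a power series ring over the completion of $Z'$ at $N$, so it is regular, and $B\otimes_{Z'}U'$ is a matrix algebra over $B$. Fix a primitive idempotent $\varepsilon$ of this matrix algebra.

\begin{Definition}
The {\bf multiplicity module} is $\cM=\varepsilon\cL$. It is a module over $R=A\otimes_\cO B$.
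\end{Definition}

Let $G^\zeta$, $C'_y$ and $G_y$ be the analogues for $N$ of $F^\zeta$, $C_x$ and $F_x$. By Lemma \ref{lem:large},
\begin{equation}\label{eq:R}
R=\bigotimes_\zeta R_\zeta,\qquad R_\zeta=\cO\Big[F^\zeta=\prod_{\wp(x)=\zeta}F_x,\ \ G^\zeta=\prod_{\wp(y)=\zeta}G_y\Big].
\end{equation}
In particular, $R$ is a complete local ring, finite and free over each of $\cO$, $A$ and $B$. By flatness, a prime of height one in $R$ meets the polynomial ring $Z_p$ in a prime of height at most one.

\begin{Lemma}\label{lem:M}
The ring $R$ is a normal domain, $\cM$ is reflexive, and $\Hom_\fh(L,N)\cong(\cM\otimes_R\kk)^*$.
\end{Lemma}

\begin{proof}
Any hypersurface in the space of matrices $\xi'$ contains a matrix with a cyclic vector $v$. For such $\xi'$ and $v$, equation \eqref{eq:fg} shows that $f$ can be made arbitrary by choosing $w$ and $c$. Hence the discriminants of $f$ and $g$ are coprime in $Z_p$, and no prime of height one in $R$ contains both. At such a prime, $R$ is therefore \'etale over $B$ or over $A$, and so it is regular. Since $R$ is Cohen--Macaulay, it is normal.

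The module $\cM$ is a summand of $\cL$, so it is free over $\cO$. Hence it is maximal Cohen--Macaulay over $R$, and thus reflexive. Finally, Morita equivalence gives $\Hom_\fh(L,N)=\Hom_B(\varepsilon L,\varepsilon N)=\Hom_B(\cM\otimes_A\kk,\kk)$.
\end{proof}

\section{The divisor of the multiplicity module}

\subsection{Common eigenvalues}
Consider the $\cO[t]$-modules
\[
J=\cO^n/\cO[\xi']v,\qquad J'=\cO^n/w\,\cO[\xi'],
\]
where $t$ acts by $\xi'$, and $J'$ is formed from row vectors. They are killed by $g$, so they split into summands $J_\zeta$ and $J'_\zeta$ killed by $G^\zeta$. By definition, $a_\zeta=\dim J_\zeta\otimes_\cO\kk$ and $b_\zeta=\dim J'_\zeta\otimes_\cO\kk$. The support of $J$ over $\cO$ is cut out by
\[
\Delta=\det(v,\xi'v,\dots,\xi'^{\,n-1}v).
\]
That of $J'$ is cut out by the similar determinant $\Delta'$ with rows $w,w\xi',\dots,w\xi'^{\,n-1}$.

\begin{Lemma}\label{lem:primes}
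Let $\fq\subset R$ be a prime of height at most one. Then $f$ and $g$ have a common root modulo $\fq$ if and only if $\Delta\Delta'\in\fq$. In that case:
\begin{enumerate}
\item Exactly one of $\Delta,\Delta'$ lies in $\fq$.
\item Modulo $\fq$, the polynomials $f$ and $g$ have simple roots and share exactly one. Hence there is a unique pair $(x,y)$ with $\Res(F_x,G_y)\in\fq$. It satisfies $\wp(x)=\wp(y)$.
\item Let $\zeta=\wp(x)$. If $\Delta\in\fq$ then $a_\zeta>0$, and if $\Delta'\in\fq$ then $b_\zeta>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Work over an algebraic closure of the residue field of $\fq$. The condition $\Delta=0$ means that some left eigenvector of $\xi'$ kills $v$. Its eigenvalue is then a root of $f$ as well as $g$. The same holds for $\Delta'$ and right eigenvectors. If $\Delta\Delta'\ne0$ and $g(\sigma)=0$, then $\adj(\sigma-\xi')$ is the product of a right and a left eigenvector, so $f(\sigma)\ne0$ by \eqref{eq:fg}. This proves the first claim.

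The hypersurface $\Delta=0$ is irreducible, since it is swept out by the $GL_n$-conjugates of the linear space where $\xi_{nj}=0$ for all $j\ne n$. On it, the non-vanishing of $\Delta'$ and the first sentence of (2) are open conditions. They hold when $\xi'$ is diagonal with distinct entries, $v=(1,\dots,1,0)^T$, and $w,c$ are generic. So they hold at the generic point, which is $\fq\cap Z_p$ if $\Delta\in\fq$. The case $\Delta'\in\fq$ is symmetric. If $\wp(x)\ne\wp(y)$, then $\Res(F_x,G_y)$ is a unit of $R$. This proves (1) and (2).

If $\Delta\in\fq$, then the fibre of $J$ at $\fq$ is non-zero, and the only eigenvalue of $t$ on it is the common root. So $J_\zeta\neq0$, and likewise for $J'$. This proves (3).
\end{proof}

We say that a prime as in (2) has {\bf type} $(x,y)$. For $\wp(x)=\wp(y)$, the lemma allows us to write
\[
\operatorname{div}\Res(F_x,G_y)=D_{xy}+D'_{xy},
\]
where $D_{xy}$ is supported on $\Delta=0$ and $D'_{xy}$ is supported on $\Delta'=0$.

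\subsection{The mirabolic subalgebra}
Let $\fp=\fp_n\subset\fg$ be the span of the $E_{ij}$ with $i\le n$, and let $\fp^-$ be its transpose. We write $U_\chi(\fp)$ for the quotient of $U(\fp)$ by the relations $\xi_{ij}=\chi_{ij}$, $i\le n$. In the next lemma, $\chi$ is an arbitrary matrix.

\begin{Lemma}\label{lem:mirabolic}
Over any algebraically closed field of characteristic $p$, if $\Delta(\chi)\ne0$, then $U_\chi(\fp)$ is a matrix algebra of size $p^{\binom{n+1}2}$. The same holds for $\fp^-$ if $\Delta'(\chi)\neq0$.
\end{Lemma}

\begin{proof}
Since $\dim U_\chi(\fp)=p^{n(n+1)}$, it suffices to show that each non-zero module $X$ has dimension at least $p^{\binom{n+1}2}$. We use induction on $n$, the case $n=0$ being trivial. After conjugating by $GL_n$, we may assume that $v$ is the last basis vector.

The operators $x_i=E_{i,n+1}-\delta_{in}$, for $i\le n$, commute and are nilpotent. Their common kernel $X_0$ is non-zero and stable under $\fp_{n-1}\subset\fh$. The hypothesis of the lemma holds for $\chi'$, because the last basis vector is cyclic for $\chi'$. Hence $\dim X_0\ge p^{\binom n2}$.

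The operators $y_j=(1+x_n)^{-1}E_{nj}$, for $j\le n$, satisfy $[y_j,x_i]=\delta_{ij}$. So $x_i$ acts as $-\partial/\partial y_i$ on the vectors $y_1^{k_1}\cdots y_n^{k_n}m$ with $m\in X_0$. It follows that the subspaces $y_1^{k_1}\cdots y_n^{k_n}X_0$ with $0\le k_j<p$ are independent copies of $X_0$. Thus $\dim X\ge p^n\dim X_0$. For $\fp^-$, apply the automorphism $E_{ij}\mapsto-E_{ji}$.
\end{proof}

We use the lemma as follows. Suppose that $\Delta(\chi)\ne0$. Let $X$ and $Y$ be modules over $\fg$ and $\fh$, with $p$-characters $\chi$ and $\chi'$ and dimensions $p^{\binom{n+1}2}$ and $p^{\binom n2}$. Then $X$ and $U_\chi(\fp)\otimes_{U(\fh)}Y$ are both isomorphic to the simple $U_\chi(\fp)$-module. Hence:
\begin{enumerate}
\item[$(\ast)$] The space $\Hom_\fh(Y,X)$ is one-dimensional, and each non-zero element induces an isomorphism $U_\chi(\fp)\otimes_{U(\fh)}Y\to X$.
\end{enumerate}
The same is true for $\fp^-$ when $\Delta'(\chi)\neq0$.

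\subsection{Raising and lowering operators}\label{sec:raising}
Let $K$ be an algebraic closure of the fraction field of $R$. For a prime $\fq\subset R$ of height at most one, choose a valuation ring $\cV$ of $K$ dominating $R_\fq$, with valuation $\val$. It is henselian, with algebraically closed residue field.

Assume in this subsection that $g$ has simple roots modulo $\fq$. Let $y_1,\dots,y_n\in\cV$ be the roots of the image of $C'$ under $Z'\to R\to\cV$. The elements $\wp(y_i)$ are the roots of $g$, so $y_i-y_j+r$ is a unit for $i\ne j$ and $r\in\Fp$. By Theorem \ref{th:center} and Lemma \ref{lem:large},
\[
\cV\otimes_{Z'_p}U'=\prod_{\nu\in\Fp^n}\End_\cV(\cN^\nu),
\]
where $\cN^\nu$ is free of rank $p^{\binom n2}$ and $C'(u)$ acts on it by $\prod_i(u-y_i-\nu_i)$.

Let $V$ be the natural $\fh$-module, with basis $e_i$ and matrix units $e_{ij}$, and let $\Omega=\sum_{i,j\le n}e_{ij}\otimes E_{ji}$. Then
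\begin{equation}\label{eq:pieri}
V\otimes\cN^\nu\cong\bigoplus_{i=1}^n\cN^{\nu+e_i},\qquad\text{with $\Omega$ acting on the $i$th summand by }y_i+\nu_i.
\end{equation}
This can be checked over $K$. There we may conjugate $\xi'$ to a diagonal matrix, and $\cN^\nu$ becomes a baby Verma module of some highest weight $\kappa$. Its tensor product with $V$ is filtered by the baby Verma modules of highest weights $\kappa+e_i$, on which $\Omega$ acts by $\kappa_i-i+1$.

For any $\fg$-module $X$ we have the $\fh$-homomorphisms
\[
\alpha\colon V\otimes X\to X,\quad e_i\otimes m\mapsto E_{i,n+1}m,\qquad
\beta\colon X\to V\otimes X,\quad m\mapsto\sum_ie_i\otimes E_{n+1,i}m.
\]
The quasideterminant factorization of the Capelli polynomial (see \cite[Chapters 1 and 7]{Mo}) gives an identity of series in $u^{-1}$:
\begin{equation}\label{eq:capelli}
u-E_{n+1,n+1}-\alpha(u-\Omega)^{-1}\beta=C(u)\,C'(u+1)^{-1}.
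\end{equation}
It has integer coefficients, so it holds in characteristic $p$.

\begin{Remark}
Since conventions vary, we recall why \eqref{eq:capelli} holds over $\mathbb{C}$. Its coefficients lie in $U(\fg)^\fh$, which is generated by the two centers. So it suffices to test it on the $\kappa'$-component of the finite-dimensional module of highest weight $\kappa$, for generic interlacing $\kappa,\kappa'$. There the left side is a scalar rational function $u-|\kappa|+|\kappa'|+O(u^{-1})$, with simple poles among the roots of $C'(u+1)$. Its inverse is the corner entry of the resolvent of the analogue of $\Omega$ for $\fg$, so its zeros are simple and lie among the roots of $C(u)$. The constant term forces all these zeros and poles to occur.
\end{Remark}

\begin{Lemma}\label{lem:raising}
Let $X$ be a module over $\cV\otimes_{Z_p}U$ which is free of rank $p^{\binom{n+1}2}$ over $\cV$, and on which $C(u)$ acts by a polynomial $C_X\in\cV[u]$.
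\begin{enumerate}
\item As an $\fh$-module, $X=\bigoplus_\nu X^\nu$ with $X^\nu\cong\cN^\nu$.
\item Fix such isomorphisms. Let $\alpha_i^\nu\in\cV$ be the scalar by which $\alpha$ maps the $i$th summand of $V\otimes X^\nu$ to $X^{\nu+e_i}$. If $\Delta'\notin\fq$, then $\val\alpha_i^\nu=\val C_X(y_i+\nu_i)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The multiplicity of $\cN^\nu$ in $X$ can be computed over $K$, where $\Delta\ne0$. It equals one by $(\ast)$.

Let $\beta_i^\nu\in\cV$ be the component of $\beta$ from $X^{\nu+e_i}$ to the $i$th summand of $V\otimes X^\nu$. Restrict \eqref{eq:capelli} to $X^{\nu+e_i}$ and take the residue at $u=y_i+\nu_i$. By \eqref{eq:pieri}, we get
\[
-\alpha_i^\nu\beta_i^\nu=\frac{C_X(y_i+\nu_i)}{\prod_{j\ne i}(y_i+\nu_i+1-y_j-\nu_j)}.
\]
The denominator is a unit, so it remains to show that $\beta_i^\nu$ is a unit.

Use a bar for reduction to the residue field of $\cV$. By $(\ast)$ for $\fp^-$, the module $\bar X$ is induced from $\bar X^{\nu+e_i}$. So the action of the $E_{n+1,j}$ defines an injection $V^*\otimes\bar X^{\nu+e_i}\to\bar X$. The source contains $\bar{\cN}^\nu$, by \eqref{eq:pieri} and adjunction. Hence the component $V^*\otimes\bar X^{\nu+e_i}\to\bar X^\nu$ is non-zero. It is adjoint to $\bar\beta_i^\nu$.
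\end{proof}

We have $\cM\otimes_R\cV=\varepsilon(\cL\otimes_A\cV)^0$. Taking $\fq=0$ in part (1), we see that $\cM$ has rank one over $R$.

\subsection{Comparing two central characters}
For each eigenvalue $\zeta$ of $\chi$, choose any $x_\zeta\in\wp^{-1}(\zeta)$, and order this fibre by
\[
x_\zeta+1<x_\zeta+2<\dots<x_\zeta+p=x_\zeta.
\]
Elements of different fibres are incomparable.

\begin{Proposition}\label{prop:divisor}
We have $\cM\cong R\big(\sum_{x<y}D_{xy}\big)\cong R\big(-\sum_{x<y}D'_{xy}\big)$.
\end{Proposition}

\begin{proof}
The second isomorphism holds because $D_{xy}+D'_{xy}$ is principal. For the first, we construct an element of $\cM$ with divisor $\sum_{x<y}D_{xy}$.

Let $L_0$ be a simple $\fg$-module with $p$-character $\chi$ and $c_{L_0}=\prod_\zeta(u-x_\zeta)^{\deg F^\zeta}$. By Lemma \ref{lem:large}, it is large and its completed center is $\cO$. Let $\cL_0$ be its deformation and $C_0\in\cO[u]$ its Capelli polynomial. The multiplicity module $\varepsilon\cL_0$ is reflexive of rank one over the regular local ring $B$. So it is free, say on $m_0$.

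Consider the $A$-linear $\fp$-homomorphisms $A\otimes_\cO\cL_0\to\cL$. They form the kernel of a map of finite free $A$-modules, and hence a reflexive module. Its rank is one by Lemma \ref{lem:mirabolic}. Since $A$ is regular, it has a free generator $\phi$, and $\phi$ is non-zero modulo every prime of height one in $A$. We compute the divisor of $\phi(m_0)\in\cM$.

Let $\fq\subset R$ have height one. If $\Delta\notin\fq$, then over the residue field of $\fq\cap A$ the map $\phi$ is a non-zero map between simple $\fp$-modules. So it is an isomorphism there, and $\phi(m_0)$ generates $\cM_\fq$.

Suppose that $\Delta\in\fq$. Let $(x,y)$ be the type of $\fq$, and put $\zeta=\wp(x)$ and $\delta=\val\Res(F_x,G_y)$. By Lemma \ref{lem:primes}, we may apply Lemma \ref{lem:raising} to both $\cL\otimes_A\cV$ and $\cL_0\otimes_\cO\cV$. The map $\phi$ acts between their $\nu$-components by a non-zero scalar. Let $o(\nu)$ be its valuation. Then $\min_\nu o(\nu)=0$, and $o(0)$ is the valuation of $\phi(m_0)$. As $\phi$ commutes with $\alpha$, we have
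\begin{equation}\label{eq:jump}
o(\nu+e_i)-o(\nu)=\val C(y_i+\nu_i)-\val C_0(y_i+\nu_i).
\end{equation}

Number the roots so that $\wp(y_1)$ reduces to the common root of $f$ and $g$. Then $y_1$ is a root of $C'_y$. We have
\[
\prod_{r\in\Fp}C(y_i+r)=f(\wp(y_i))=\prod_{r\in\Fp}C_0(y_i+r).
\]
This is a unit for $i\ne1$, and it has valuation $\delta$ for $i=1$. Consider a factor $C_{x'}(y_1+r)$. It divides $F_{x'}(\wp(y_1))$, which is a unit unless $x'=x$. It also divides the resultant of $C_{x'}(u+r)$ and $C'_y(u)$, which is a unit of $R$ unless $x'=y+r$. Hence $\val C(y_1+r)$ is $\delta$ if $y+r=x$, and is zero otherwise. In the same way, $\val C_0(y_1+r)$ is $\delta$ if $y+r=x_\zeta$, and is zero otherwise.

By \eqref{eq:jump}, the number $o(\nu)$ depends only on $y+\nu_1\in\wp^{-1}(\zeta)$. It rises by $\delta$ on passing from $x$ to $x+1$, falls by $\delta$ on passing from $x_\zeta$ to $x_\zeta+1$, and does not change otherwise. Since its minimum is zero, $o(0)=\delta$ if $y>x$ and $o(0)=0$ if $y\le x$. This is the required divisor.
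\end{proof}

\section{An exterior power model}

In Sections \ref{sec:normal-form} and \ref{sec:model}, we fix a critical $\zeta$ and write $F,G,a,b$ for $F^\zeta,G^\zeta,a_\zeta,b_\zeta$. We also shorten the subscript $x_\zeta+i$ to $i$, for $1\le i\le p$.

\subsection{A normal form}\label{sec:normal-form}
Let $T=\cO[[t-\zeta]]$.

\begin{Lemma}\label{lem:normal-form}
There are monic $P,Q\in\cO[t]$, reducing to $(t-\zeta)^a$ and $(t-\zeta)^b$, and units $\eta,\theta\in T$, such that
\[
J_\zeta\cong\cO[t]/(G,P),\qquad J'_\zeta\cong\cO[t]/(G,Q),\qquad G-\eta PQ=\theta F.
\]
We may take $\eta$ to be a polynomial of degree less than $\deg F$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:large}, both $\zeta-\chi$ and $\zeta-\chi'$ have corank one. Over the local ring $T$, row and column operations bring $t-\xi'$ to $\operatorname{diag}(1,\dots,1,G)$. Apply these to $t-\xi$, and use the identity block to clear entries in the last row and column. We obtain
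\[
\mathrm{Id}_{n-1}\oplus\begin{pmatrix}G&\tilde v\\ \tilde w&h\end{pmatrix}.
\]
The first $n$ rows of $t-\xi$ present $J_\zeta$, and these operations preserve their cokernel. So $J_\zeta\cong T/(G,\tilde v)$, and similarly $J'_\zeta\cong T/(G,\tilde w)$.

If necessary, add the first column of the $2\times2$ block to the second, and the first row to the second. We may then assume that the reductions of $\tilde v$ and $\tilde w$ vanish to order exactly $a$ and $b$ at $\zeta$. Let $P$ and $Q$ be their Weierstrass polynomials. Since $a,b>0$ and $\zeta-\chi$ has corank one, $h$ is a unit. Taking the determinant and dividing by $h$ gives the last equation.

Finally, Weierstrass division gives $\eta=qF+\eta_1$ with $\deg\eta_1<\deg F$. We replace $\eta$ and $\theta$ by the units $\eta_1$ and $\theta+qPQ$.
\end{proof}

\subsection{The model}\label{sec:model}
Suppose that $t$ is an endomorphism of a finite free module $\cI$ over a commutative ring. Then $\Lambda^b(z-t)$ is a monic polynomial of degree $b$ in $z$, whose coefficients are commuting endomorphisms of $\Lambda^b\cI$. It divides the characteristic polynomial of $t$. Indeed, these are universal identities, and they are clear for diagonalizable matrices.

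We apply this over a ring where the product $H=PQ$ is given but its factors are not. Let $\cO_1$ be the power series ring obtained by freely deforming the reductions modulo $\fm_\cO$ of the monic polynomials $G,H$ and of the polynomial $\eta$ of degree less than $\deg F$. Over $\cO_1$, define $F$ and $\theta$ by the Weierstrass factorization $G-\eta H=\theta F$. Put
\[
\cO_2=\cO_1[H=PQ],\qquad R_1=\cO_1[F=F_1\cdots F_p,\ G=G_1\cdots G_p].
\]
The ring $\cO_2$ is regular, since it is the power series ring deforming $G,P,Q,\eta$. Lemma \ref{lem:normal-form} gives a local homomorphism $\cO_2\to\cO$ respecting all this notation, and $R_\zeta=\cO\otimes_{\cO_1}R_1$.

\begin{Definition}
Let $\cI$ be the $R_1[[t-\zeta]]$-module with generators $m_1,\dots,m_p$ and relations
\begin{equation}\label{eq:cyclic}
F_km_k=G_{k+1}m_{k+1}\quad(1\le k<p),\qquad\theta F_pm_p=G_1m_1.
\end{equation}
\end{Definition}

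\begin{Lemma}\label{lem:I}
The module $\cI$ is free of rank $a+b$ over $R_1$, and $t$ acts on it with characteristic polynomial $H$. The fibre $\cI\otimes_{R_1}\kk$, with the operator $t-\zeta$, is isomorphic to $I_\zeta$.
\end{Lemma}

\begin{proof}
The presentation matrix has determinant $\theta F-G=-\eta H$. So $\cI$ is killed by $H$, and hence is finite over $R_1$. The matrix remains injective modulo $\fm_{R_1}$, so $\operatorname{Tor}_1^{R_1}(\cI,\kk)=0$ and $\cI$ is free. Both $H$ and the characteristic polynomial of $t$ generate the Fitting ideal of $\cI$ over $R_1[[t-\zeta]]$. Both are Weierstrass polynomials, so they are equal.

Modulo $\fm_{R_1}$, the matrix has $2p$ non-zero entries, and their orders of vanishing at $\zeta$ are the terms of the necklace. Two entries share a row or a column exactly when these terms are adjacent. Thus the bipartite graph of the matrix is a $2p$-cycle. A proper induced subgraph of a cycle has at most one perfect matching, so a minor of size $j<p$ has at most one non-zero term. The minors of size $j$ therefore generate the ideal $(t-\zeta)^{s_j}$. This also holds for $j=p$. Smith normal form gives the last claim, and also shows that $0\le d_1\le\dots\le d_p$.
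\end{proof}

Letting $Q(z)$ act by $\Lambda^b(z-t)$, we make $\Lambda^b_{R_1}\cI$ into a module over $\cO_2\otimes_{\cO_1}R_1$. We define the $R_\zeta$-module
\[
\cE_\zeta=\cO\otimes_{\cO_2}\Lambda^b_{R_1}\cI.
\]
Equivalently, it is the largest quotient of $\Lambda^b_{R_\zeta}(R_\zeta\otimes_{R_1}\cI)$ on which $\Lambda^b(z-t)$ acts by the scalar polynomial $Q(z)\in\cO[z]$. Consider also the polynomials
\[
\psi_k=F_1\cdots F_{k-1}\,G_{k+1}\cdots G_p\qquad(1\le k\le p).
\]
Let $\mathfrak f_\zeta\subset R_\zeta$ be the zeroth Fitting ideal of the $R_\zeta$-module $R_\zeta[t]/(Q,\psi_1,\dots,\psi_p)$.

\begin{Proposition}\label{prop:model}\hfill
\begin{enumerate}
\item The module $\cE_\zeta$ is free over $\cO$, of the same rank as $R_\zeta$.
\item We have $\cE_\zeta\otimes_{R_\zeta}\kk\cong W_b(I_\zeta)$.
\item There is a surjection of $R_\zeta$-modules $\cE_\zeta\to\mathfrak f_\zeta$.
\item The ideal $\mathfrak f_\zeta R$ is non-zero, and its divisor is $\sum_{i<j}D'_{ij}$.
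\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The module $\Lambda^b_{R_1}\cI$ is finite and free over $\cO_1$. So it is maximal Cohen--Macaulay over the regular local ring $\cO_2$, and hence free over $\cO_2$. Its rank over $R_1$ and the rank of $\cO_2$ over $\cO_1$ are both $\binom{a+b}b$. Therefore its rank over $\cO_2$ equals the rank of $R_1$ over $\cO_1$. Now change base to $\cO$.

(2) By Lemma \ref{lem:I}, after shifting $t$ and $z$ by $\zeta$, the fibre is the largest quotient of $\Lambda^bI_\zeta$ on which $\Lambda^b(z-t)=z^b$. This is $W_b(I_\zeta)$.

(3) We have $F_k\psi_k=G_{k+1}\psi_{k+1}$ for $k<p$, while $F_p\psi_p=F$ and $G_1\psi_1=G$. Since $\theta F\equiv G$ modulo $Q$, the $\psi_k$ satisfy \eqref{eq:cyclic} modulo $Q$. They define a map
\[
R_\zeta\otimes_{R_1}\cI\longrightarrow R_\zeta[t]/(Q)
\]
commuting with $t$. The target is free of rank $b$. So the $b$th exterior power of this map takes values in $R_\zeta$, and its image is $\mathfrak f_\zeta$. It factors through $\cE_\zeta$, because $\det(z-t)=Q(z)$ on the target.

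(4) Let $\fq\subset R$ be a prime of height at most one, and let $\cV$ be a valuation ring of $K$ dominating $R_\fq$. Fitting ideals commute with base change, so we must compute $\cV[t]/(Q,\psi_1,\dots,\psi_p)$. This is a quotient of $Y=\cV[t]/(F,G)$.

By Lemma \ref{lem:primes}, $Y=0$ unless $\fq$ has a type $(i,j)$ lying over $\zeta$. In particular, $\mathfrak f_\zeta R\neq0$. If $\fq$ has type $(i,j)$, then $Y\cong\cV/(\Res(F_i,G_j))$. In this local ring, $F_i$ and $G_j$ vanish and all other factors of $F$ and $G$ are units. If $i<j$, every $\psi_k$ vanishes in $Y$. If $j\le i$, then $\psi_i$ is a unit.

By Lemma \ref{lem:normal-form}, we have $PQ=0$ in $Y$. The same lemma shows that $P$ is a unit in $Y$ if $\Delta\notin\fq$, and that $Q$ is a unit in $Y$ if $\Delta'\notin\fq$. Exactly one of these conditions holds. So our quotient is all of $Y$ when $i<j$ and $\Delta'\in\fq$, and it is zero otherwise.
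\end{proof}

\subsection{Proof of the branching law}\label{sec:proof-main}
Put $\cE_\zeta=R_\zeta$ when $\zeta$ is not critical. Let $\cE=\bigotimes_\zeta\cE_\zeta$, with the tensor product over $\cO$. By \eqref{eq:R}, this is an $R$-module.

\begin{Theorem}\label{th:ME}
There is an isomorphism of $R$-modules $\cM\cong\cE$.
\end{Theorem}

\begin{proof}
We first choose the points $x_\zeta$ so that each non-critical $\zeta$ contributes a principal divisor to $\sum_{x<y}D'_{xy}$. If $b_\zeta=0$, then each $D'_{xy}$ over $\zeta$ is zero by Lemma \ref{lem:primes}(3). If $a_\zeta=0$, then each $D_{xy}$ over $\zeta$ is zero, so $D'_{xy}$ is principal. If $c_L$ has just one distinct root over $\zeta$, we make it the largest element of the fibre. If $c_N$ has just one, we make it the smallest. In these last two cases, no pair of roots over $\zeta$ satisfies $x<y$.

By Proposition \ref{prop:divisor}, we now have $\cM\cong R(-D)$, where $D$ is the sum of the $D'_{xy}$ with $x<y$ and $\wp(x)$ critical.

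On the other hand, by Proposition \ref{prop:model}(1), the module $\cE$ is free over $\cO$ of the same rank as $R$. So it is reflexive of rank one over $R$. By parts (3) and (4), it surjects onto the non-zero ideal $\prod_{\zeta\ \mathrm{critical}}\mathfrak f_\zeta R$, whose divisor is $D$. This surjection is injective, since $\cE$ is torsion-free of rank one. The ideal is therefore reflexive, and so it equals $R(-D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The formula for $\Hom_\fh(L,N)$ follows from Lemma \ref{lem:M}, Theorem \ref{th:ME} and Proposition \ref{prop:model}(2).

For the other direction, use $\Hom_\fh(N,L)=\Hom_\fh(L^*,N^*)$. Duality replaces $\chi$ by $-\chi$. It sends a root $x$ of $c_L$ to $-x-n$, and a root $y$ of $c_N$ to $-y-n+1$. So the dual pair has at $-\zeta$ the same integers $a_\zeta,b_\zeta$ and the reversed necklace. This gives the same numbers $s_j$.
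\end{proof}

\begin{Remark}
Theorem \ref{th:ME} gives more than the multiplicity. Under Morita equivalence, the summand of $L|_\fh$ in the block of $N$ corresponds to the $B$-module $\cE\otimes_A\kk$. If $\chi'$ is regular, every simple module with $p$-character $\chi'$ is large, so this describes the whole restriction up to isomorphism.
\end{Remark}

\section{Evaluating the multiplicities}\label{sec:evaluate}

\begin{Lemma}\label{lem:W}
Let $I=I'\oplus\kk[t]/(t^d)$ be a nilpotent $\kk[t]$-module of dimension $a+b$, and let $s=\dim I'$. Then $1\le\dim W_b(I)\le2^s$. The upper bound is attained if $a,b\ge s$. If $a,b,s,d$ are all positive, then $\dim W_b(I)\ge2$.
\end{Lemma}

\begin{proof}
The operators $\Lambda^b(1-zt)$ preserve the decomposition
\[
\Lambda^bI=\bigoplus_j\Lambda^jI'\otimes\Lambda^{b-j}\big(\kk[t]/(t^d)\big),\qquad\max(0,b-d)\le j\le\min(s,b).
\]
They commute and are unipotent, so each summand has a non-zero image $W^j$ in $W_b(I)=\bigoplus_jW^j$. This gives both lower bounds.

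Let $S=\kk[z^d=P''Q'']$ with $\deg Q''=b-j$. It acts on the second tensor factor, with $Q''$ acting by $\Lambda^{b-j}(z-t)$. That factor is generated by $1\wedge t\wedge\dots\wedge t^{b-j-1}$, since Schur polynomials carry this vector to the standard basis. By a count of dimensions, it is free of rank one over $S$.

On $\Lambda^jI'$, put $Q'=\Lambda^j(z-t)$ and write $z^s=P'Q'$. Then $W^j$ is the quotient of $\Lambda^jI'\otimes S$ by the relation $Q'Q''=z^b$. This relation expresses the coefficients of $Q''$ as polynomials in those of $Q'$. Hence $\Lambda^jI'\otimes1$ surjects onto $W^j$, and $\dim W^j\le\binom sj$.

If $a,b\ge s$, then every $j$ from $0$ to $s$ occurs. The substitution $Q''=z^{b-s}P'$, $P''=z^{a-s}Q'$ satisfies $P''Q''=z^d$ and $Q'Q''=z^b$. So it defines a surjection $W^j\to\Lambda^jI'$.
\end{proof}

\begin{Lemma}\label{lem:runs}
Let $\zeta$ be critical. Suppose that the non-zero terms of its necklace fall into $k$ runs of $\mu$'s, alternating with $k$ runs of $\lambda$'s. Then $I_\zeta$ has exactly $k$ Jordan blocks.
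\end{Lemma}

\begin{proof}
Suppose that there are $r$ non-zero terms. They cut the necklace into $r$ gaps, containing $2p-r$ zeros in all. A gap has odd length exactly when its neighbours are of the same kind, so there are $r-2k$ odd gaps. The greatest number of pairwise non-adjacent zeros is therefore $\frac12\big((2p-r)+(r-2k)\big)=p-k$. Hence $d_j=0$ exactly when $j\le p-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounds}]
We apply Lemma \ref{lem:W} to $I_\zeta$ with $d=d_p$ and $s=s_{p-1}$. Note that $d>0$.

(1) Let $n_\zeta=\deg G^\zeta$ be the sum of the $\mu$'s in the necklace. Choosing all of the $\mu$'s except a largest one gives $s_{p-1}\le n_\zeta-\lceil n_\zeta/p\rceil$. This function of $n_\zeta$ is non-negative and superadditive, and $\sum_\zeta n_\zeta=n$. The bounds follow.

For sharpness, we may assume $n\ge2$. Take $\chi'$ regular nilpotent, $v=w=0$ and $c=1$. Take $c_N=\prod_{y\in\Fp}(u-y)^{\mu_y}$ of degree $n$ with $\max_y\mu_y=\lceil n/p\rceil$, and take $c_L=(u-x)c_N$ with $\wp(x)=1$. Both $\chi$ and $\chi'$ are regular, so these data define large modules. Only $\zeta=0$ is critical, and $a_0=b_0=n$. The necklace is $(\mu_1,\mu_1,\dots,\mu_p,\mu_p)$. Non-adjacent terms come from different pairs, so $s_{p-1}=n-\lceil n/p\rceil$. Lemma \ref{lem:W} gives equality.

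(2) If the stated condition holds, then $\zeta$ is critical. For critical $\zeta$, the condition says that $k\ge2$ in Lemma \ref{lem:runs}, or equivalently that $s_{p-1}>0$. By Lemma \ref{lem:W}, this is equivalent to $\dim W_{b_\zeta}(I_\zeta)>1$.

(3) Let $\chi'e_i=e_{i-1}$, with $e_0=0$, and take $v=e_b$, $w=e_{b+1}^T$ and $c=0$. Order the basis as $e_1,\dots,e_b,e_{n+1},e_{b+1},\dots,e_n$. Then $\chi$ is strictly upper triangular with non-zero superdiagonal, so it is regular nilpotent. We have $a_0=n-b$ and $b_0=b$. Let $c_N$ have $n$ distinct roots in $\Fp$, and let $c_L=u\,c_N$. By Lemma \ref{lem:runs}, the $n$-dimensional module $I_0$ has $n$ Jordan blocks. So $t$ acts by zero, and $W_b(I_0)=\Lambda^b\kk^n$.
\end{proof}

\begin{Example}
The smallest failure of multiplicity one can be seen directly. Take $n=p=2$ in the proof of (1), so that $c_N=u(u-1)$. The module $L$ is parabolically induced from the Levi subalgebra $\gl_2\oplus\gl_1$, and
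\[
L|_\fh\cong N\otimes\kk[E_{31},E_{32}]/(E_{31}^2,E_{32}^2).
\]
The summand of degree zero is $N$. The summand of degree two is the twist of $N$ by the trace. This twist shifts the roots $\{0,1\}$ of $c_N$ by one, so it is again isomorphic to $N$.
\end{Example}

\section{Restricted modules and rational representations}\label{sec:restricted}

When $\chi=0$, every Borel subalgebra has an eigenvector. This lets us use the open orbit argument familiar from the theory of spherical subgroups \cite{VK}.

\begin{proof}[Proof of Theorem \ref{th:restricted}]
(1) Let $\fb'\subset\fh$ consist of the upper triangular matrices. Put $e=e_1+\dots+e_{n+1}$, and let $\fb\subset\fg$ be the stabilizer of the flag
\[
\langle e\rangle\subset\langle e,e_n\rangle\subset\langle e,e_n,e_{n-1}\rangle\subset\cdots.
\]
An element of $\fb\cap\fh$ has image in $\kk^n$, so it kills $e$ and is lower triangular. If it also lies in $\fb'$, then it is diagonal, and hence zero. Since $\dim\fb+\dim\fb'=\dim\fg$, the subalgebra $\fb\oplus\fb'$ is a complement to the diagonal copy of $\fh$ in $\fg\oplus\fh$.

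The $\fg\oplus\fh$-module $L\otimes N^*$ is simple and restricted, so it is generated by an eigenvector for $\fb\oplus\fb'$. By the PBW theorem, this vector generates it over the diagonal $\fh$. Thus its space of $\fh$-coinvariants, which is dual to $\Hom_\fh(L,N)$, has dimension at most one.

(2) A non-zero map $L(\kappa)\to L(\kappa')$ gives a non-zero map from the Weyl module of highest weight $\kappa$ to the dual Weyl module of highest weight $\kappa'$. The restriction of the former is filtered by Weyl modules whose highest weights interlace $\kappa$ (see \cite{BKS}). So the vectors in $\cS$ have non-negative entries. For restricted weights, adjacent gaps have sum less than $p$. Hence $\cS_1\subset\{0,\dots,p-1\}^{2n}$. As $0\in\cS_1$, it remains to prove that $\cS=\cS_1+p\,\cS$.

Write $\kappa=\kappa^0+p\kappa^1$ and $\kappa'=\kappa'^{\,0}+p\kappa'^{\,1}$, with all weights dominant and $\kappa^0,\kappa'^{\,0}$ restricted. We use $[1]$ for the Frobenius twist. Steinberg's tensor product theorem gives
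\[
\Hom_{GL_n}(L(\kappa),L(\kappa'))=\Big(\Hom_\fh\big(L(\kappa^0),L(\kappa'^{\,0})\big)\otimes\Hom_\kk\big(L(\kappa^1),L(\kappa'^{\,1})\big)^{[1]}\Big)^{GL_n}.
\]
The modules $L(\kappa^0)$ and $L(\kappa'^{\,0})$ are simple over the Lie algebras. By (1), the first tensor factor is either zero or a character of $GL_n$ with zero differential, that is, $\det^{pk}$ for some $k$. In the second case, subtract $(pk,\dots,pk)$ from $\kappa'^{\,0}$ and add $(k,\dots,k)$ to $\kappa'^{\,1}$. The character becomes trivial, and the right side becomes
\[
\Hom_{GL_n}\big(L(\kappa^0),L(\kappa'^{\,0})\big)\otimes\Hom_{GL_n}\big(L(\kappa^1),L(\kappa'^{\,1})\big)^{[1]}.
\]
This shows that $\cS\subset\cS_1+p\,\cS$. For the reverse inclusion, tensor a non-zero map between restricted simple modules with the Frobenius twist of another non-zero map.
\end{proof}

\end{document}
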